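\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\NP}[1]{\mathrm{NP}(dd^c#1)^n}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Uniqueness for non-pluripolar complex Monge-Amp\`ere equations with a prescribed model majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every negative plurisubharmonic function on a domain of $\C^n$ is determined by its non-pluripolar Monge-Amp\`ere measure and its smallest model majorant. This removes the additional hypothesis from the uniqueness theorem of Do, Do, Le and Pham and answers their question. The result extends to functions unbounded from above, as long as the measure has a negative subsolution. Without this condition uniqueness can fail, however slowly the functions grow. There is still at most one stable solution. When $n\geq 2$, every non-pluripolar Radon measure on a bounded pseudoconvex domain has a stable solution for suitable data.
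\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om$ be a domain in $\C^n$. When $n=1$, the Riesz decomposition theorem says that a subharmonic function has a harmonic majorant exactly when its Laplacian is also the Laplacian of a negative subharmonic function. In that case it is determined by its Laplacian and its smallest harmonic majorant. We study the corresponding uniqueness problem for the complex Monge-Amp\`ere operator.

For bounded plurisubharmonic (psh) functions with the same boundary limits, uniqueness is due to Bedford and Taylor \cite{BT82}. In the Cegrell classes of a bounded hyperconvex domain, the boundary condition is written as $u\in\mathcal N(H)$. This means that $H+\psi\leq u\leq H$ for some $\psi$ in Cegrell's class $\mathcal E$ whose smallest maximal majorant is zero. Uniqueness in $\mathcal N(H)$ was proved by \AA hag, Cegrell, Czy\.z and Pham \cite{ACCP} for measures vanishing on pluripolar sets, and by \AA hag, Czy\.z, Lu and Rashkovskii \cite{ACLR} for solutions with comparable singularities. This boundary condition is restrictive. Nguyen \cite{Ngu26} has recently found a smooth negative psh function on the ball which does not belong to $\mathcal N(H)$ when $H$ is its own smallest maximal majorant. Data unbounded from above have been treated under quasiboundedness assumptions, for instance in \cite{NW}.

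The non-pluripolar Monge-Amp\`ere measure $\NP{u}$ of \cite{BT87} makes sense for every psh function, although it need not be locally finite. We call a psh function $\phi$ \emph{model} if $\NP{\phi}=0$. If $u$ has a model majorant, then it has a smallest one, denoted by $P[u]$ (Proposition \ref{prop:P}). For negative functions on bounded domains these are the notions introduced by Do, Do, Le and Pham \cite{DDLP}; see \cite[Theorem 5.4]{DDLP}. Motivated by the work of Darvas, Di Nezza and Lu \cite{DDL21} on compact K\"ahler manifolds, they considered the problem
\begin{equation}\label{DP}
\begin{cases}
\NP{u}=\mu,\\
P[u]=\phi.
\end{cases}
\end{equation}
Here $\phi$ is model and $\mu$ is a non-pluripolar measure, that is, a positive Borel measure vanishing on pluripolar sets. By a \emph{subsolution} of $\mu$ we mean any $v\in\PSH(\Om)$ with $\NP{v}\geq\mu$. Put
$$S=\{v\in\PSH(\Om): v\leq\phi,\ \NP{v}\geq\mu\},\qquad u_S=\big(\sup\{v:v\in S\}\big)^*.$$

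For bounded $\Om$ and $\phi\leq0$, \cite[Theorem 1.2]{DDLP} states that $u_S$ solves \eqref{DP} if some subsolution $v$ satisfies $P[v]=\phi$. It gives uniqueness under the further hypothesis
\begin{equation}\label{old}
\mu\ \text{has a subsolution }\psi\text{ with }P[\psi]=0.
\end{equation}
A hypothesis of the same kind is used in \cite{DP25}. Question 1.1 of \cite{DDLP} asks whether every negative psh function is determined by its non-pluripolar measure together with mild information on its singularities and boundary behavior.

We show that \eqref{old} can be dropped. Our main theorem also allows $\Om$ to be unbounded and $\phi$ to be unbounded from above.

\begin{theorem}\label{main}
Let $\Om\subset\C^n$ be any domain, $\mu$ a non-pluripolar measure and $\phi$ a model function on $\Om$.
\begin{itemize}
\item[(i)] Problem \eqref{DP} is solvable if and only if $\mu$ has a subsolution $v$ with $P[v]=\phi$. In that case $u_S$ is the largest solution.
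\item[(ii)] If $\phi$ is bounded from above, then \eqref{DP} has at most one solution.
\item[(iii)] Let $\phi$ be arbitrary, and suppose that $\mu$ has a negative subsolution $\psi$. Then \eqref{DP} has at most one solution. Moreover, every $u\in\PSH(\Om)$ with $\NP{u}=\mu$ has a model majorant, and
$$P[u]+\psi\leq u\leq P[u].$$
\end{itemize}
\end{theorem}

Part (i) is a straightforward extension of the existence theorem of \cite{DDLP}. The new content is in (ii) and (iii). Hypothesis \eqref{old} turns out to be the exact condition for \emph{existence} for every $\phi$ (Proposition \ref{prop:all}), and it can fail when \eqref{DP} is solvable (Proposition \ref{prop:ball}). The question of \cite{DDLP} is answered by the following consequence.

\begin{corollary}\label{cor}
Let $u,v$ be negative psh functions on a domain $\Om$. If $P[v]\leq P[u]$ and $\NP{u}\leq\NP{v}$ on $\{u<v\}$, then $v\leq u$. In particular, $u$ is determined by $\NP{u}$ and $P[u]$.
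\end{corollary}

In view of the Riesz theorem, one might expect uniqueness in \eqref{DP} with no hypothesis at all. For $n\geq2$ this is false, and the upper bound in (ii) or (iii) cannot be relaxed to any growth condition.

\begin{theorem}\label{thm:nonunique}
Let $n\geq2$ and $\Om=\{(\zeta,z)\in\C\times\C^{n-1}:|\zeta|<1,\ |z|<1\}$. Let $\gamma:[0,1)\to[1,\infty)$ be nondecreasing and unbounded. There are a measure $\mu$ with real analytic density and a real analytic model function $\phi$ with $0\leq\phi\leq\gamma(|\zeta|)$ for which \eqref{DP} has two distinct real analytic solutions.
\end{theorem}

The next result explains both the uniqueness and its failure. We say that $u\in\PSH(\Om)$ is \emph{stable} if there exist $w\in\PSH(\Om)$ and $\lambda>1$ such that
$$w\leq u\quad\text{and}\quad\NP{w}\geq\lambda\,\NP{u}.$$
The word is borrowed from the semilinear Gelfand problem \cite{Dup11}, which has a similar pair of solution branches. Every negative psh function $u$ is stable, since one can take $w=2u$.

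\begin{theorem}\label{thm:comparison}
If $u\in\PSH(\Om)$ is stable, then it has a model majorant and the following property:
\begin{itemize}
\item[(C)] if $v\in\PSH(\Om)$, $v\leq P[u]$ and $\NP{u}\leq\NP{v}$ on $\{u<v\}$, then $v\leq u$.
\end{itemize}
Hence the only solution of \eqref{DP} that can be stable is $u_S$. If $\lambda\mu$ has a subsolution below $\phi$ for some $\lambda>1$, then for a solution $u$ of \eqref{DP}, stability, property \textup{(C)} and the equality $u=u_S$ are equivalent.
\end{theorem}

Stable solutions exist for measures of arbitrary growth at the boundary. This is impossible in one variable.

\begin{theorem}\label{thm:radon}
Let $n\geq2$, let $\Om\subset\C^n$ be a bounded pseudoconvex domain, and let $\mu$ be any non-pluripolar Radon measure on $\Om$. There is a model function $\phi$ for which \eqref{DP} has exactly one stable solution.
\end{theorem}

We do not know whether every measure as in Theorem \ref{thm:radon} that has no negative subsolution admits two solutions for some $\phi$.

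In \cite{DDLP}, uniqueness comes from the inequality $\phi+\psi\leq u$, which is obtained by adding $\psi$ to a balayage of $u$. We keep this as a first step. We then feed the resulting inequality back into the balayage argument, using the concavity of the Monge-Amp\`ere operator. After $k$ rounds, the difference of two solutions is at most $-\psi/k$, so the boundary behavior of $\psi$ plays no role.

Section \ref{sec:pre} collects the basic inequalities, and Section \ref{sec:env} treats the envelopes $P[u]$ and $u_S$. Theorem \ref{thm:comparison} is proved in Section \ref{sec:comp}. Theorems \ref{main} and \ref{thm:radon} follow in Section \ref{sec:proofs}, and Section \ref{sec:ex} contains the examples.

\section{Preliminaries}\label{sec:pre}

Psh functions are not identically $-\infty$, ``negative'' means $\leq0$, and ``q.e.'' means outside a pluripolar set. An inequality between two psh functions that holds almost everywhere on an open set holds everywhere on it. We fix domains $\Om_j\Subset\Om_{j+1}\Subset\Om$ exhausting $\Om$.

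\subsection{The non-pluripolar Monge-Amp\`ere measure}
The measure $\NP{u}$ is the increasing limit of $\one_{\{u>-k\}}(dd^c\max\{u,-k\})^n$ as $k\to\infty$. It is non-pluripolar, and it is local in the plurifine topology \cite{BT87}. For psh functions $u,v$ we have
\begin{align}
\NP{(u+v)}&\geq\NP{u}+\NP{v},\label{sum}\\
\NP{\max\{u,v\}}&\geq\one_{\{u\geq v\}}\NP{u}+\one_{\{u<v\}}\NP{v};\label{max}
\end{align}
see \cite[Lemma 2.6 and the proof of Lemma 2.5]{DDLP}. These facts and the next lemma are local, so the sign assumption made in \cite{DDLP} is irrelevant.

\begin{lemma}[{\cite[Lemmas 3.2 and 3.3]{DDLP}}]\label{lem:mono}
Let $(u_j)$ be a monotone sequence of psh functions converging a.e. to a psh function $u$, and let $V$ be a plurifine open Borel set. If $\one_V\NP{u_j}=\one_V\mu$ for all $j$, then $\one_V\NP{u}=\one_V\mu$.
\end{lemma}

We use concavity in the following form.

\begin{lemma}\label{lem:concave}
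If $\NP{u_i}\geq t_i^n\mu$ with $t_i\geq0$ for $i=1,2$, then
$$\NP{(u_1+u_2)}\geq(t_1+t_2)^n\mu.$$
\end{lemma}

\begin{proof}
If $t_1t_2=0$, this follows from \eqref{sum}. Otherwise, put $O_k=\{u_1>-k\}\cap\{u_2>-k\}$ and $a_i=\max\{u_i,-k\}$. Then $(dd^ca_i)^n\geq t_i^n\one_{O_k}\mu$, so $\one_{O_k}\mu$ is a non-pluripolar Radon measure. Dinew's inequality for mixed Monge-Amp\`ere measures \cite{Din09} gives
$$(dd^ca_1)^p\wedge(dd^ca_2)^{n-p}\geq t_1^pt_2^{n-p}\one_{O_k}\mu,\qquad 0\leq p\leq n.$$
Hence $(dd^c(a_1+a_2))^n\geq(t_1+t_2)^n\one_{O_k}\mu$. On $O_k$ the left side equals $\NP{(u_1+u_2)}$, by plurifine locality. Now let $k\to\infty$.
\end{proof}

\subsection{Domination on relatively compact sets}
The next lemma is a variant of the Bedford-Taylor domination principle; compare \cite[Corollary 5.2]{DDLP}.

\begin{lemma}\label{lem:dom}
Let $u,v$ be psh on a domain $D$, and let $V\Subset D$ be a Borel set on which $u$ is bounded from below. If $v\leq u$ q.e. on $D\setminus V$ and $\one_V\NP{u}\leq\one_V\NP{v}$, then $v\leq u$ on $D$.
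\end{lemma}

\begin{proof}
Choose a domain $G$ with $V\Subset G\Subset D$. Choose constants $R,M$ such that $\rho=|z|^2-R\leq0$ on $G$ and $u>-M$ on $V$. For $\varepsilon>0$ set
$$a=\max\{u,-M\},\qquad b=\max\{v+\varepsilon\rho,-M\},\qquad E=\{z\in G:a<b\}.$$
On $E$ we have $v>u$. Thus $E\subset\overline V$, and $E\setminus V$ is pluripolar. The comparison principle for bounded psh functions \cite{BT82} yields
$$\int_E(dd^cb)^n\leq\int_E(dd^ca)^n<\infty.$$
On $E\cap V$, both $u$ and $v+\varepsilon\rho$ are greater than $-M$. Using \eqref{sum}, we get
$$\int_{E\cap V}\NP{v}+\varepsilon^n\int_{E\cap V}(dd^c\rho)^n\leq\int_{E\cap V}\NP{u}\leq\int_{E\cap V}\NP{v},$$
and the middle term is finite. So $E\cap V$ has Lebesgue measure zero, which gives $v+\varepsilon\rho\leq u$ a.e. on $V$. Letting $\varepsilon\to0$, we obtain $v\leq u$ a.e. on $D$.
\end{proof}

\section{Two envelopes}\label{sec:env}

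Both constructions in this section adapt arguments of \cite{DDLP} and rest on the following result.

\begin{theorem}[{\cite[Theorem 4.1]{DDLP}}]\label{thm:env}
Let $D$ be a bounded domain, $V\Subset D$ a plurifine open Borel set, and $H\in\PSH(D)$ a function bounded from above. Suppose that the family
$$\mathcal A=\{w\in\PSH(D):w\leq H\text{ on }D\setminus V,\ \NP{w}\geq\one_V\mu\}$$
is not empty. Then $h=(\sup\mathcal A)^*$ satisfies $\one_V\NP{h}=\one_V\mu$.
\end{theorem}

The statement in \cite{DDLP} concerns negative functions. By the maximum principle, all members of $\mathcal A$ are at most $\sup_DH$, so subtracting a constant reduces to that case.

Let $u\in\PSH(\Om)$. An increasing sequence of plurifine open Borel sets $V_j\Subset\Om$ is \emph{adapted} to $u$ if $u$ is bounded from below on each $V_j$ and $\Om\setminus\bigcup_j V_j$ is pluripolar. An example is $V_j=\Om_j\cap\{u>-j\}$. Given such a sequence, define the balayages
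$$u_j=\big(\sup\{w\in\PSH(\Om):w\leq u\text{ on }\Om\setminus V_j\}\big)^*.$$
They are psh by the maximum principle, and $u\leq u_j\leq u_{j+1}$. Since negligible sets are pluripolar \cite{BT82},
\begin{equation}\label{off}
u_j=u\quad\text{q.e. on }\Om\setminus V_j.
\end{equation}

\begin{proposition}\label{prop:P}
The function $u$ has a model majorant if and only if $(u_j)$ is locally bounded from above. In that case $P[u]:=(\lim_ju_j)^*$ is the smallest model majorant of $u$.
\end{proposition}

\begin{proof}
If $\chi\geq u$ is model, then \eqref{off} and Lemma \ref{lem:dom}, applied to $\chi$ and $u_j$ on $V_j$, give $u_j\leq\chi$.

It remains to show that $h=(\lim_j u_j)^*$ is model whenever $(u_j)$ is locally bounded from above. Fix $j$ and a domain $D$ with $V_j\Subset D\Subset\Om$. If $w\in\PSH(D)$ and $w\leq u$ on $D\setminus V_j$, then $\max\{w,u\}$ extends by $u$ to a psh function on $\Om$. So $u_j|_D$ is the envelope of Theorem \ref{thm:env} with $H=u$ and $\mu=0$, and $\one_{V_j}\NP{u_j}=0$. By Lemma \ref{lem:mono}, $\NP{h}$ vanishes on every $V_k$. Therefore it vanishes on $\Om$.
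\end{proof}

In particular, $P[u]$ does not depend on the adapted sequence, and it is increasing in $u$.

\begin{proposition}\label{prop:perron}
Let $\phi$ be model. If $S$ is not empty, then $u_S\leq\phi$ and $\NP{u_S}=\mu$.
\end{proposition}

\begin{proof}
Fix $v\in S$ and put $V_j=\Om_j\cap\{v>-j\}$. Consider
$$\mathcal A_j=\{w\in\PSH(\Om_{j+1}):w\leq\phi\text{ on }\Om_{j+1}\setminus V_j,\ \NP{w}\geq\one_{V_j}\mu\}.$$
Since $\phi>-j$ on $V_j$ and $\NP{\phi}=0$, Lemma \ref{lem:dom} shows that each $w\in\mathcal A_j$ satisfies $w\leq\phi$ on all of $\Om_{j+1}$. Consequently, members of $\mathcal A_{j+1}$ restrict to members of $\mathcal A_j$, and so do members of $S$.

The functions $h_j=(\sup\mathcal A_j)^*$ therefore decrease to some $h\in\PSH(\Om)$ with $u_S\leq h\leq\phi$. Theorem \ref{thm:env} gives $\one_{V_k}\NP{h_j}=\one_{V_k}\mu$ for $j\geq k$. By Lemma \ref{lem:mono}, $\NP{h}=\mu$ on $\bigcup_k V_k$, hence on $\Om$. Thus $h\in S$, and $h=u_S$.
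\end{proof}

\section{A comparison principle for stable functions}\label{sec:comp}

Throughout this section $u$ is stable and $\mu=\NP{u}$. We fix $w\in\PSH(\Om)$ and $\delta>0$ with
$$w\leq u,\qquad\NP{w}\geq(1+\delta)^n\mu.$$
The following lemma is the step that will be iterated.

\begin{lemma}\label{lem:step}
The function $u$ has a model majorant. If $v$ is a subsolution of $\mu$, $t\geq0$, and
\begin{equation}\label{At}
tv+w\leq(t+1)u,
\end{equation}
then
\begin{equation}\label{Bt}
tv+\delta P[u]+w\leq(t+\delta+1)u.
\end{equation}
For $t=0$ the term $tv$ is omitted.
\end{lemma}

\begin{proof}
Let $(V_j)$ be adapted to $u$, and let $u_j$ be the balayages. Define
$$h_j=\frac{tv+\delta u_j+w}{t+\delta+1}\in\PSH(\Om).$$
By Lemma \ref{lem:concave}, $\NP{(tv+w)}\geq(t+1+\delta)^n\mu$. Together with \eqref{sum}, this gives $\NP{h_j}\geq\mu$. By \eqref{off} and \eqref{At}, we have $h_j\leq u$ q.e. on $\Om\setminus V_j$. Lemma \ref{lem:dom} now shows that
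\begin{equation}\label{Bj}
tv+\delta u_j+w\leq(t+\delta+1)u\quad\text{on }\Om.
\end{equation}

Condition \eqref{At} always holds for $t=0$. Thus $\delta u_j\leq(1+\delta)u-w$ a.e., and the right side is locally integrable. By the sub-mean value inequality, $(u_j)$ is locally bounded from above. Proposition \ref{prop:P} shows that $P[u]$ exists and that $u_j\to P[u]$ a.e. Letting $j\to\infty$ in \eqref{Bj} gives \eqref{Bt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $v$ be as in (C). By \eqref{max}, the function $\max\{u,v\}$ is a subsolution of $\mu$, and it lies below $P[u]$. So we may assume that $v$ itself is a subsolution.

Since $v\leq P[u]$, inequality \eqref{Bt} implies
$$(t+\delta)v+w\leq(t+\delta+1)u,$$
which is \eqref{At} with $t+\delta$ in place of $t$. Starting from $t=0$, Lemma \ref{lem:step} therefore yields \eqref{At} for $t=k\delta$ and every $k\geq1$. In other words,
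$$v\leq u+\frac{u-w}{k\delta}\quad\text{on }\{w>-\infty\}.$$
Letting $k\to\infty$, we get $v\leq u$ a.e., hence everywhere. This proves (C).

Now let $u$ be any solution of \eqref{DP}. If it satisfies (C), then it belongs to $S$ and dominates every member of $S$, so $u=u_S$. Finally, a subsolution of $\lambda\mu$ lying below $\phi$, with $\lambda>1$, belongs to $S$ and hence lies below $u_S$. If such a subsolution exists and $u=u_S$, then $u$ is stable.
\end{proof}

\section{Proofs of Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{thm:radon}}\label{sec:proofs}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}
For (i), note first that any solution is a subsolution with the required majorant. Conversely, let $v$ be a subsolution with $P[v]=\phi$. Then $v\in S$, and Proposition \ref{prop:perron} gives $\NP{u_S}=\mu$ and $v\leq u_S\leq\phi$. Hence $P[u_S]=\phi$. Every solution lies in $S$, so $u_S$ is the largest one.

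For (iii), let $\NP{u}=\mu$ and put $w=u+\psi$. Then $w\leq u$, and $\NP{w}\geq2^n\mu$ by Lemma \ref{lem:concave}. So $u$ is stable, with $\delta=1$. By Theorem \ref{thm:comparison}, $P[u]$ exists, and $u=u_S$ if $u$ solves \eqref{DP}. Inequality \eqref{Bt} with $t=0$ reads $P[u]+u+\psi\leq2u$. Hence $P[u]+\psi\leq u$ a.e., and therefore everywhere.

For (ii), suppose that $u$ is a solution. Then $u-\sup_\Om\phi$ is a negative subsolution, and (iii) applies.

In Corollary \ref{cor}, the function $u$ is stable because it is negative, and $v\leq P[v]\leq P[u]$. So the corollary follows from (C).\qed

\medskip
We can now identify the role of hypothesis \eqref{old}.

\begin{proposition}\label{prop:all}
Problem \eqref{DP} is solvable for every model function $\phi$ if and only if \eqref{old} holds. The solution is then unique.
\end{proposition}

\begin{proof}
For necessity, take $\phi=0$. Conversely, let $\psi$ be as in \eqref{old} and let $\phi$ be model. Then $v=\phi+\psi$ is a subsolution, and $P[v]\leq\phi$.

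The sets $V_j=\Om_j\cap\{v>-j\}$ are adapted to $\psi$. The corresponding balayages $\psi_j$ satisfy $\phi+\psi_j=v\leq P[v]$ q.e. on $\Om\setminus V_j$. Since $P[v]$ is model and greater than $-j$ on $V_j$, Lemma \ref{lem:dom} gives $\phi+\psi_j\leq P[v]$ on $\Om$. As $\psi_j\to P[\psi]=0$ a.e., we get $P[v]=\phi$. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:radon}}
We first find a holomorphic function whose sublevel sets have finite mass.

\begin{lemma}\label{lem:f}
If $\mu$ is a Radon measure on a pseudoconvex domain $\Om$, there is $f\in\mathcal O(\Om)$ such that $\mu(\{|f|\leq M\})<\infty$ for every $M$.
\end{lemma}

\begin{proof}
Exhaust $\Om$ by $\mathcal O(\Om)$-convex compact sets $K_j\subset\operatorname{int}K_{j+1}$, and put $A_j=K_{j+1}\setminus K_j$. Starting from $f_0=0$, we construct $f_j\in\mathcal O(\Om)$ with
\begin{equation}\label{fj}
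|f_j-f_{j-1}|\leq2^{-j}\ \text{ on }K_j,\qquad\mu(A_j\cap\{|f_j|\leq j\})\leq2^{-j}.
\end{equation}

Take a compact set $L\subset A_j$ with $\mu(A_j\setminus L)\leq2^{-j-1}$. There are $g_1,\dots,g_m\in\mathcal O(\Om)$ with $\max_i|g_i|<1$ on $K_j$ and $\max_i|g_i|>1$ on $L$. For $i\neq l$, the sets $L\cap\{c|g_i|=|g_l|\neq0\}$, $c>0$, are pairwise disjoint, so all but countably many of them are $\mu$-null. We multiply the $g_i$ in turn by suitable constants close to $1$. After this, $\max_i|g_i|$ is attained by a single index at $\mu$-almost every point of $L$.

As $N\to\infty$, the function $\sum_ig_i^N$ then tends to $0$ uniformly on $K_j$, and its modulus tends to $\infty$ $\mu$-a.e. on $L$. So $f_j=f_{j-1}+\sum_ig_i^N$ satisfies \eqref{fj} for large $N$.

The limit $f=\lim_j f_j$ is holomorphic, and $|f-f_j|\leq1$ on $A_j$. Hence $\mu(A_j\cap\{|f|\leq M\})\leq2^{-j}$ whenever $j\geq M+1$. Summing over $j$ proves the lemma.
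\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radon}]
Fix a ball $B\supset\Om$. By \cite[Lemma 5.14]{Ceg04}, every finite non-pluripolar measure on $B$ equals $(dd^cw)^n$ for a negative function $w$ in Cegrell's class $\mathcal F(B)$. For such $w$ we have $\NP{w}=\one_{\{w>-\infty\}}(dd^cw)^n=(dd^cw)^n$ by \cite{BGZ09}. In particular, every finite non-pluripolar measure on $\Om$ has a negative subsolution.

Take $f$ from Lemma \ref{lem:f}. For $k\geq0$, let $\mu_k$ be the restriction of $2\mu$ to $E_k=\{k\leq|f|^2<k+1\}$. This measure is finite, so it has a negative subsolution $w_k$. Choose $a_k>0$ with $\mu_k(\{w_k\leq-a_k\})\leq2^{-k}$, and set
$$v_k=\max\{w_k+a_k(|f|^2-k+1),\,0\}.$$
The first entry of the maximum is positive on $E_k\cap\{w_k>-a_k\}$. By \eqref{sum} and \eqref{max},
$$\NP{v_k}\geq\one_{\{w_k>-a_k\}}\mu_k.$$
The remaining measure $\sum_k\one_{\{w_k\leq-a_k\}}\mu_k$ is finite, so it has a negative subsolution $w_*$.

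Since $v_k=0$ where $|f|^2\leq k-1$, the sum $v=w_*+\sum_kv_k$ is locally finite. By \eqref{sum}, $\NP{v}\geq2\mu$. Moreover,
$$v\leq\chi:=\sum_{k\geq0}a_k\max\{|f|^2-k+1,\,0\}.$$
The function $\chi$ is a continuous subharmonic function of $f$. As $n\geq2$, it is model.

By Proposition \ref{prop:perron}, the largest subsolution $u$ of $\mu$ below $\chi$ satisfies $\NP{u}=\mu$. It is stable because $u\geq v$. Take $\phi=P[u]$. By Theorem \ref{thm:comparison}, there is no other stable solution.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Proof of Theorem \ref{thm:nonunique}}
We use a lacunary series $f(\zeta)=\sum_{k\geq1}10^k\zeta^{N_k}$. Put $r_0=0$ and $N_0=0$. Inductively, choose $N_k>N_{k-1}$ so large that
$$10^kr_{k-1}^{N_k}\leq2^{-k}\qquad\text{and}\qquad10^kr^{N_k}\leq2^{-k}\sqrt{\gamma(r)}\quad\text{for all }0\leq r<1,$$
and put $r_k=2^{-1/N_k}$. This is possible because $\gamma\geq1$ and $\gamma(r)\to\infty$ as $r\to1$. Then $f$ is holomorphic on the unit disc, $|f(\zeta)|^2\leq\gamma(|\zeta|)$, and $r_k\nearrow1$. Also
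\begin{equation}\label{annular}
\min_{|\zeta|=r_k}|f(\zeta)|\geq\frac{10^k}{2}-\frac{10^k}{9}-1\longrightarrow\infty.
\end{equation}

For $0<b<1$, define on $\Om$
$$u_b(\zeta,z)=(1-b)|f(\zeta)|^2+b\,|f(\zeta)z|^2.$$
This is the pull-back of a positive Hermitian form by the map $\Phi(\zeta,z)=(f(\zeta),f(\zeta)z)$. Therefore $u_b$ is psh and
$$(dd^cu_b)^n=(1-b)b^{n-1}\,(dd^c|\Phi|^2)^n.$$
The last measure is not zero, since the Jacobian of $\Phi$ is $f'f^{n-1}$. The factor $(1-b)b^{n-1}$ vanishes at $0$ and $1$, and it has its only maximum at $b_*=(n-1)/n$. So for each $b<b_*$ there is $b'>b_*$ such that the distinct functions $u_b$ and $u_{b'}$ have the same measure $\mu$.

It remains to prove that $P[u_b]=\phi:=|f(\zeta)|^2$ for all $b\in(0,1)$. Since $n\geq2$, the function $\phi$ is a model majorant of $u_b$. Thus $\chi=P[u_b]$ exists and $0\leq\chi\leq\phi$.

Fix $\zeta_0$ in the disc and $0<s<1$. Put $a=f(\zeta_0)$ and $\theta=1-b+bs^2$. Consider the pluriharmonic function
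$$\ell=\theta\big(2\operatorname{Re}(\bar af(\zeta))-|a|^2\big)\leq\theta|f(\zeta)|^2.$$
On $\{|z|=s\}$ we have $\ell\leq\theta|f|^2=u_b$. On $\{|\zeta|=r_k\}$ with $k$ large, \eqref{annular} gives
$$\ell\leq2|a||f|\leq(1-b)|f|^2\leq u_b.$$
Since $\chi\geq u_b$ and $u_b$ is continuous, $\liminf(\chi-\ell)\geq0$ at every boundary point of $G=\{|\zeta|<r_k,\ |z|<s\}$. The function $\chi$ is bounded on $G$ and $(dd^c\chi)^n=0$, so the comparison principle gives $\chi\geq\ell$ on $G$. Taking $k$ large, we obtain $\chi(\zeta_0,z)\geq\theta|f(\zeta_0)|^2$ for $|z|<s$. Letting $s\to1$ yields $\chi\geq\phi$.\qed

\medskip
For $b<b_*$ we have $u_b\geq u_{b_*}$, and the measure of $u_{b_*}$ is a strictly larger multiple of $\mu$. So $u_b$ is the stable solution, and $u_{b'}$ is not stable.

\subsection{A solvable problem for which \eqref{old} fails}
Let $n\geq2$. All our notions are biholomorphically invariant, so we may replace the unit ball by
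$$\mathcal U=\{(\zeta,z)\in\C\times\C^{n-1}:x>|z|^2\},\qquad x=\operatorname{Re}\zeta.$$
Put $s=|z|^2/x\in[0,1)$ and
$$H=x(s-1),\qquad u_0=x(s^2-1),\qquad\mu=(dd^cu_0)^n.$$
The model function $H$ is the pluricomplex Poisson kernel. The psh function $u_0\leq H$ is Nguyen's example \cite{Ngu26}, and he showed that its smallest maximal majorant is $H$. The failure of \eqref{old} for $\mu$ can also be deduced from his theorem. Here we determine the exact threshold for solvability.

\begin{proposition}\label{prop:ball}
Every negative subsolution of $\mu$ lies below $u_0$, so \eqref{old} fails. For $c\geq0$ and $\phi=cH$, problem \eqref{DP} has exactly one solution if $c\geq1$, and none if $c<1$.
\end{proposition}

\begin{proof}
Consider the transformations
$$v\longmapsto r^{-2}v(r^2\zeta+it,\,rAz),\qquad r>0,\quad t\in\mathbb R,\quad A\text{ unitary}.$$
They fix $u_0$ and $H$. They preserve the order, the class of model functions, and the class of subsolutions of $\mu$.

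A finite-valued invariant psh function has the form $xF(s)$. Subharmonicity in $z$ shows that $F$ is nondecreasing and continuous at $0$. Subharmonicity in $\zeta$ shows that $x\mapsto xF(|z|^2/x)$ is convex, so $F$ is convex. If $F$ is smooth, the Levi form of $xF(s)$ on a vector $(\xi,\eta)$ equals
$$F'(s)|\eta|^2+\frac{F''(s)}{x}\Big|\langle\eta,z\rangle-\frac{s\xi}{2}\Big|^2.$$
Its determinant is $s^2(F')^{n-1}F''/(4x)$. Thus, for a constant $c_n>0$,
\begin{equation}\label{ode}
\big(dd^c(xF(s))\big)^n=c_n\,\frac{s^2}{x}\,\big((F')^n\big)'(s)\,dV\quad\text{on }\{0<s<1\}.
\end{equation}
By locally uniform approximation, \eqref{ode} holds for every convex nondecreasing $F$, with $((F')^n)'$ understood as a measure.

The largest negative subsolution is invariant and lies above $u_0$, so it equals $xF(s)$ with $F\leq0$. By Proposition \ref{prop:perron}, its Monge-Amp\`ere measure is $\mu$. Then \eqref{ode} gives $(F')^n=a+(2s)^n$ for some $a\geq0$. Hence $F'\geq2s$ and $F(s)\leq s^2-1$. So every negative subsolution $\psi$ satisfies $\psi\leq u_0\leq H$, and $P[\psi]\leq H$. This excludes both \eqref{old} and the case $c<1$.

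For $c\geq1$, the function $v=u_0+(c-1)H\leq cH$ is an invariant subsolution. Its majorant $P[v]=xF(s)$ is invariant and model, so $F$ is affine by \eqref{ode}. The inequalities $v\leq P[v]\leq cH$ force $F(0)=-c$ and $F(1^-)=0$. Therefore $P[v]=cH$, and Theorem \ref{main} gives existence and uniqueness.
\end{proof}

\end{document}
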